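# Weighted p-centers in trees via a knockout tournament

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the weighted $p$-center problem on an $n$-vertex tree can be solved deterministically in $O(n\log n)$ time. This implies the main theorem of Banik, Bhattacharya, Das, Kameda and Song, and matches the later bound of Wang and Zhang. We write the decision problem as a knockout tournament in which each player carries one number, and evaluate the tournament by contracting its bracket. Apart from trees, the algorithm uses only arrays, binary search and linear-time median finding.

## 1. Introduction

Let $T$ be a tree with $n\ge2$ vertices, nonnegative edge lengths and vertex weights $w_u\ge0$. A *point* of $T$ is a vertex or a point on an edge, and $d$ denotes distance in $T$. Given $p\ge1$, the *weighted $p$-center problem* asks for a set $C$ of at most $p$ points that minimizes
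$$\max_{u\in V(T)} w_u\,d(u,C).$$
The minimum is attained, by compactness, and we call it $\lambda^*$. As in earlier work, arithmetic operations and comparisons on reals take unit time.

### Previous results

Kariv and Hakimi [7] solved the problem in $O(n^2\log n)$ time. Megiddo and Tamir [9] obtained $O(n\log^2n\log\log n)$, which Cole's technique [4] reduces to $O(n\log^2n)$.

Banik et al. [2], who call it the weighted discrete $p$-center problem, proved the bound
$$O\big(n\log n+p\log^2n\,\log(n/p)\big).$$
Their proof uses spine tree decomposition, upper envelopes, fractional cascading, AKS-type sorting networks and Cole's technique. They also gave a second algorithm with running time $O(n\log n+p^2\log^2(n/p))$.

The best bound known for arbitrary $p$ is $O(n\log n)$, due to Wang and Zhang [11]. Their algorithm has two phases and is built on a partition of the tree into "stems". It calls three substantial earlier results: searching in sorted matrices, a data structure for two-dimensional sublist linear programming queries, and a search in line arrangements derived from slope selection. They also treat the variant with centers restricted to vertices, which is not the problem of [2] and is not considered here.

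### What is new

**Theorem.** *For every $p\ge 1$, the value $\lambda^*$ and an optimal set of centers can be computed deterministically in $O(n\log n)$ time and $O(n)$ space.*

The theorem holds for all trees and implies both bounds of [2]. The time bound is that of [11], and our contribution is the proof. It uses none of the tools just listed. Its only external ingredient is that the median of $m$ numbers can be found in $O(m)$ time [3]. It makes no general-position assumption.

The simplification comes from two observations.

1. The greedy covering of a tree is a tournament in which the values that beat a given opponent form an interval (Section 2). A run of consecutive matches is therefore summarized by an array of nested intervals.
2. Two such arrays can be joined in linear time, plus one binary search for each opponent who stops being a possible winner. This happens to each opponent at most once (Section 3).

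The remaining ideas are known, and we prove what we need of them. The greedy covering is due to Kariv and Hakimi [7], tree contraction to Miller and Reif [10] (we use the leaf operation of [1]), and parametric search with batched comparisons to Megiddo [8]. Making the feasibility test cheaper as the search proceeds is Frederickson's idea [5]. It is also used in [11] and by Gawrychowski et al. [6], whose test jumps over preprocessed pieces of a tree in logarithmic time, as ours does.

## 2. The tournament

Call a vertex of positive weight a *demand*. We may assume there is at least one. Fix $\lambda\ge0$. A point $c$ *covers* a demand $u$ if $d(u,c)\le\lambda/w_u$. We call $\lambda$ *feasible* if $p$ points suffice to cover all demands, that is, if $\lambda\ge\lambda^*$.

**The bracket.** Root $T$ and process its vertices bottom-up. At a vertex $q$:

- collect the binary trees handed up by the children of $q$;
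- if $q$ is a demand, add a one-leaf tree *located* at $q$;
- while at least two trees remain, link two of them under a new node located at $q$;
- hand up the remaining tree, if any.

In $O(n)$ time this produces a tree $B$, the *bracket*. Its leaves are the demands, and each internal node has two children. Distances from a node $v$ of $B$ are measured in $T$ from its location, and its *depth* $h_v$ is its distance from the root of $T$.

An ancestor $z$ of $v$ in $B$ is located on the path from $v$ to the root of $T$, so $d(v,z)=h_v-h_z$. The lowest common ancestor $v$ in $B$ of two demands $u,u'$ is located at their lowest common ancestor in $T$, so
$$d(u,u')=h_u+h_{u'}-2h_v. \tag{1}$$

**The players.** Each demand $u$ is a player with *value*
$$t_u=h_u-\lambda/w_u .$$
Let $c_u$ be the point at depth $\max(t_u,0)$ on the path from $u$ to the root of $T$. It is the highest point that covers $u$.

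**The matches.** Every node $v$ of $B$ has a *winner*, whose value we denote by $x_v$. A leaf is its own winner. At an internal node $v$, the winners of the two children play a match. Name the children $a,b$ so that $x_a\ge x_b$.

- If $x_a+x_b\le2h_v$, the match is **free** and the winner of $a$, with the larger value, wins.
- If $x_a+x_b>2h_v$, the match is **costly** and the winner of $b$, with the smaller value, wins.

When $x_a=x_b$, the naming affects neither the winning value nor the type of the match. Let $K(\lambda)$ be the number of costly matches.

**Lemma 1.** *Let $A$ consist of the winner of the root and the losers of all costly matches. Then $C=\{c_u:u\in A\}$ covers all demands, and no point covers two members of $A$. Since $|A|=K(\lambda)+1$, the value $\lambda$ is feasible if and only if $K(\lambda)<p$.*

*Proof.* For the first assertion we show, from the root downwards, that every node $v$ satisfies
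$$d(v,C)\le|x_v-h_v|. \tag{2}$$
At a leaf, (2) says that the demand is covered.

Let $u$ be the winner of $v$. If $u\in A$, then (2) holds because $c_u$ and $v$ both lie on the path from $u$ to the root of $T$. Otherwise $u$ loses a free match at a proper ancestor $z$ of $v$. Then $t_u\le x_z\le2h_z-t_u$, that is, $|x_z-h_z|\le h_z-t_u$. By (2) for $z$,
$$d(v,C)\le(h_v-h_z)+(h_z-t_u)=h_v-x_v .$$

For the second assertion, let $A_v$ consist of the winner of $v$ and the losers of the costly matches at or below $v$. We show, from the leaves upwards, that
$$t_u\ge x_v\ \text{ for all }u\in A_v,\qquad t_u+t_{u'}>2h_v\ \text{ for all distinct }u,u'\in A_v. \tag{3}$$
This is trivial at a leaf. Let $v$ have children $a,b$, named as in its match. We have $A_v\subseteq A_a\cup A_b$. Pairs within $A_a$ or within $A_b$ inherit the second inequality, because $h_a,h_b\ge h_v$.

- Suppose the match is costly. Then $x_v=x_b\le x_a$, which gives the first inequality. For $u\in A_a$ and $u'\in A_b$ we have $t_u+t_{u'}\ge x_a+x_b>2h_v$.
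- Suppose the match is free. Then $x_v=x_a$, and the winner of $b$ is not in $A_v$. By (3) for $b$, every other $u'\in A_b$ has $t_{u'}>2h_v-x_b\ge x_a$, which gives the first inequality. Every $u\in A_a$ has $t_u\ge x_a\ge x_b$, so $t_u+t_{u'}>2h_v$.

Two distinct members $u,u'$ of $A$ both belong to $A_v$, where $v$ is their lowest common ancestor in $B$. By (1) and (3),
$$d(u,u')>(h_u-t_u)+(h_{u'}-t_{u'})=\lambda/w_u+\lambda/w_{u'} .$$
Hence no point covers both. ∎

**Lemma 2.** *Suppose values $x$ and $y$ meet in a match at depth $h$, and let*
$$I(y,h)=\big(\min(y,\,2h-y),\ \max(y,\,2h-y)\big].$$
*If $x\in I(y,h)$, the winning value is $x$, and the match is costly exactly when $y>h$. Otherwise the winning value is $y$, and the match is costly exactly when $x>h$.*

*Proof.* There are four cases.

- If $x\le\min(y,2h-y)$, then $x\le h$, the match is free, and the larger value $y$ wins.
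- If $x>\max(y,2h-y)$, then $x>h$, the match is costly, and the smaller value $y$ wins.
- If $y<x\le2h-y$, then $y<h$, the match is free, and the larger value $x$ wins.
- If $2h-y<x\le y$, then $y>h$, the match is costly, and the smaller value $x$ wins. ∎

## 3. Chains of matches

A *chain* is a sequence of matches $1,\dots,s$, where match $j$ has a depth $h_j$ and a known *opponent* of value $y_j$. An *entrant* plays match $1$, and the winner of each match goes on to the next. In accordance with Lemma 2, the incoming player wins match $j$ if and only if its value lies in $I_j=I(y_j,h_j)$.

We store a chain as an array. Row $j$ holds $h_j$, $y_j$ and the following data.

- $J_j=I_1\cap\dots\cap I_j$. This is a possibly empty interval, stored as the largest left endpoint and the smallest right endpoint of $I_1,\dots,I_j$.
- $\mathrm{pre}_j$, the number of $i\le j$ with $y_i>h_i$. We put $\mathrm{pre}_0=0$.
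- $f_j$ and $\mathrm{post}_j$, defined by supposing that opponent $j$ wins match $j$. Then $f_j\ge j$ is the opponent who wins the last match, and $\mathrm{post}_j$ is the number of costly matches among $j+1,\dots,s$.

The array of a one-match chain is built in constant time.

Call opponent $g$ a *finalist* if $f_g=g$. Every $f_j$ is a finalist, since it wins its own match and all later ones.

**Lookup.** Given an entrant of value $x$, we find who comes out of the chain and how many matches are costly. An empty chain returns the entrant and the count $0$. Otherwise there are two cases.

- If $x\in J_s$, the entrant wins every match. By Lemma 2, the count is $\mathrm{pre}_s$. This case takes $O(1)$ time.
- If $x\notin J_s$, find the least $j$ with $x\notin J_j$. The intervals are nested, so binary search does this in $O(1+\log s)$ time. The entrant wins matches $1,\dots,j-1$ and loses match $j$. Thus opponent $f_j$ comes out, and the count is $\mathrm{pre}_{j-1}+\mathrm{post}_j$, plus $1$ if $x>h_j$.

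**Join.** Given the arrays of chains $P$ and $Q$, we build the array of the chain $PQ$, in which $P$ is played first. Assume both are nonempty. Concatenate the arrays, shifting the indices of $Q$ by $|P|$, and update the rows as follows.

- In each row of $Q$, intersect $J_j$ with the last interval $J$ of $P$, and add the last count $\mathrm{pre}$ of $P$ to $\mathrm{pre}_j$. The entries $f_j$ and $\mathrm{post}_j$ remain correct.
- In each row of $P$, the entries $J_j$ and $\mathrm{pre}_j$ remain correct. For each finalist $g$ of $P$, look up $y_g$ in the original array of $Q$, once, and record the answer. Then update each row $j$ of $P$ from the answer recorded for $g=f_j$. Add the returned count to $\mathrm{post}_j$, and replace $f_j$ by the player who comes out of $Q$.

The last update is correct because, if opponent $j$ wins its match, opponent $f_j$ is the one who leaves $P$ and enters $Q$.

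A finalist of $P$ needs a binary search only if it loses in $Q$. In that case it is not a finalist of $PQ$, and we say that the join *eliminates* it. An opponent who loses a later match in $P$ or in $Q$ still loses that match in $PQ$. We have shown:

**Lemma 3.** *A join takes $O(|P|+|Q|)$ time, plus one binary search in $Q$ for each finalist it eliminates. It never turns a non-finalist into a finalist.* ∎

## 4. Contracting the bracket

We now describe a procedure that computes $K(\lambda)$ for a fixed $\lambda$. Section 5 runs it with $\lambda$ unknown.

A *state* consists of a binary tree $S$ on some of the nodes of $B$, a chain $P_v$ for each node $v$ of $S$, and a counter $k$. The leaves of $S$ are demands, and each internal node has two children.

To *evaluate* a state, go through $S$ bottom-up. A leaf $u$ produces the value $t_u$. An internal node plays its match between the two values it receives and produces the winning value. In both cases, the value produced at a node $v$ is passed through $P_v$ by a lookup, and the outgoing value is sent to the parent of $v$, if any. The result is $k$ plus the number of costly matches, at nodes and in chains.

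Initially $S=B$, all chains are empty and $k=0$, so the state evaluates to $K(\lambda)$.

**Rake.** Let $v$ be a node of $S$ with a leaf child $u$, and let $v'$ be its other child. To *rake at $v$*:

1. Look up $t_u$ in $P_u$. Let $y$ be the outgoing value, and add the returned count to $k$.
2. Form the one-match chain $M$ with depth $h_v$ and opponent value $y$.
3. Replace $P_{v'}$ by $P_{v'}MP_v$, using two joins.
4. Delete $u$ and $v$, and put $v'$ in the place of $v$.

The same matches are still played with the same values, except that those of $P_u$ are now accounted for in $k$. Hence the state still evaluates to $K(\lambda)$.

**Rounds.** Suppose $S$ has $m\ge2$ leaves. At least $m/2$ nodes have a leaf child. Split these nodes by the parity of their level in $S$, take the larger class, and rake once at each of its nodes. This is one *round*, and it removes at least $m/4$ leaves.

Regard $P_v$ as lying on the edge above $v$, with an extra edge above the root. A rake at $v$ affects only the three edges at $v$. No two chosen nodes are adjacent, so the rakes of a round do not interfere.

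When $S$ is a single leaf, a last round evaluates the state by one lookup and outputs $K(\lambda)$.

A *batch* is a group of comparisons that can all be written down before any of them is answered.

**Lemma 4.** *Number the rounds $i=1,2,\dots$*

*(a) The state at the start of round $i$ can be evaluated in $O\big(i\,(3/4)^i\,n\big)$ time.*

*(b) The comparisons of round $i$ that depend on $\lambda$ can be arranged in $O(i)$ successive batches, each of size $O(n)$.*

*(c) So arranged, the whole procedure takes $O(n\log n)$ time and $O(n)$ space.*

*Proof.* Round $i$ starts with at most $(3/4)^{i-1}n$ leaves, so there are $O(\log n)$ rounds. A round increases the maximum chain length from $L$ to at most $2L+1$. Hence all chains in round $i$ have length less than $2^i$, and a lookup takes $O(i)$ time. An evaluation makes one lookup per node of $S$, which proves (a).

Each internal node of $B$ becomes a match of a chain at most once, and it lies in at most one chain of the state. So the chains always have total length less than $n$.

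For (b), perform the rakes of a round together in four stages: step 1, step 2, the first join and the second join. In each stage, the comparisons that depend on $\lambda$ belong to $O(n)$ mutually independent tasks. A task is a lookup, the construction of a one-match array, or the intersection of two intervals, so it makes $O(i)$ comparisons. Let each batch contain the next comparison of every unfinished task. If we keep a list of the unfinished tasks, the overhead is constant per comparison.

For (c), Lemma 3 shows that a round takes $O(n)$ time apart from binary searches. Over the whole procedure, there is at most one binary search for each leaf, when it is looked up in its own chain. By Lemma 3, there is also at most one for each opponent, when it is eliminated as a finalist. These $O(n)$ searches take $O(\log n)$ time each. Discarding old arrays keeps the space linear. ∎

## 5. Proof of the theorem

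First play the tournament directly with $\lambda=0$, in $O(n)$ time. If $K(0)<p$, then $\lambda^*=0$, and we skip to finding the centers below. Otherwise set $\alpha=0$ and $\beta=\infty$.

We run the procedure of Section 4 with $\lambda$ as an indeterminate. Every real number that it stores or compares has the form $h_v$, $t_u$ or $2h_v-t_u$. Each of these is an affine function of $\lambda$, and we store its two coefficients. We maintain the following invariant.

> We have $\alpha<\lambda^*\le\beta$, and every comparison answered so far has been answered correctly for all $\lambda$ in the open interval $(\alpha,\beta)$.

**Testing a value.** At the start of each round, save a copy of the state in $O(n)$ time, discarding the previous copy. By the invariant, substituting any $\mu\in(\alpha,\beta)$ into this copy gives the state that the procedure would have reached on input $\mu$. Evaluating it yields $K(\mu)$, which by Lemma 1 tells us whether $\mu$ is feasible. We substitute $\mu$ only into the entries that the evaluation reads. By Lemma 4(a), such a *test* in round $i$ takes $O(i\,(3/4)^i\,n)$ time.

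**Answering a batch.** Each comparison asks for the sign of an affine function of $\lambda$. For each of these functions that is nonconstant and has its root in $(\alpha,\beta)$, put that root in a list $R$. While $R$ is nonempty:

1. Find a median element $\mu$ of $R$ and test it.
2. Set $\beta=\mu$ if $\mu$ is feasible, and $\alpha=\mu$ otherwise.
3. Delete from $R$ all entries outside the new open interval $(\alpha,\beta)$.

Each iteration preserves $\alpha<\lambda^*\le\beta$ and removes at least half of $R$. So the loop makes $O(\log n)$ tests, and its other work is linear in the size of the batch. Afterwards every function in the batch has constant sign (possibly zero) on $(\alpha,\beta)$. We read off the signs at any point of this interval, and the invariant is preserved.

**Running time.** By Lemma 4(c), everything except the tests takes $O(n\log n)$ time. By Lemma 4(b), round $i$ makes $O(i\log n)$ tests. All tests together therefore take time
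$$O\Big(n\log n\sum_{i\ge1}i^2\,(3/4)^i\Big)=O(n\log n).$$
The space used is $O(n)$.

**Finding $\lambda^*$.** The procedure ends by outputting one integer. By the invariant, this integer equals $K(\lambda)$ for every $\lambda$ in the final interval $(\alpha,\beta)$. That interval contains the infeasible value $(\alpha+\lambda^*)/2$, so by Lemma 1 all its values are infeasible. Hence $\lambda^*\ge\beta$, and the invariant gives $\lambda^*=\beta$.

**Finding the centers.** Play the tournament directly with $\lambda=\lambda^*$ to obtain the set $A$ of Lemma 1. The points $c_u$ for $u\in A$ form an optimal solution. To locate them, traverse $T$ depth-first, keeping the current path from the root in an array. On reaching $u\in A$, find the vertex or edge at depth $\max(t_u,0)$ on that path by binary search. This takes $O(n\log n)$ time and $O(n)$ space. ∎
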